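\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hk}{H^0(M,L^k)}
\newcommand{\hess}{\nabla^2}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lemma}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\begin{document}
\title[Bergman geodesics by Poisson summation]
{Bergman geodesics on principally polarized Abelian varieties
by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics in the space of K\"ahler metrics on a polarized manifold are
limits of geodesics in the finite dimensional spaces of Bergman metrics.
For torus-invariant metrics on a principally polarized Abelian variety,
Feng showed that the convergence is smooth and has a complete asymptotic
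expansion. His proof rests on the off-diagonal expansion of the Bergman
kernel. We give a proof that needs only Poisson summation and Taylor's
formula. It treats all period matrices at once, gives a formula for every
coefficient, and also covers harmonic maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be an ample line bundle over a compact complex manifold $M$ of
dimension $m$. Every element of the space $\hcal$ of positively curved
metrics on $L$ is a smooth limit of Bergman metrics \cite{T,Z}. Both
$\hcal$ and the space $\bcal_k$ of Bergman metrics of height $k$ have
natural Riemannian structures, so one can also compare their geodesics.

Phong--Sturm \cite{PS} established a weak form of convergence of the
geodesics on any $M$, and Berndtsson \cite{B} obtained a uniform error
bound for a variant of the construction. More is true in the presence of
symmetry. On toric varieties Song--Zelditch \cite{SoZ} proved $C^2$
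convergence and observed that their methods give an expansion on the open
orbit. Rubinstein--Zelditch \cite{RZ} extended the $C^2$ result to
harmonic maps. On principally polarized Abelian varieties Feng \cite{F}
obtained a complete expansion in $C^\infty([0,1]\times M)$.

Feng's proof, which is the only one known to us, has two analytic parts.
He expands the norms of the theta functions by stationary phase. He then
expands generalized Bernstein polynomials, using Weyl quantization, almost
analytic extensions and the off-diagonal asymptotics of the Bergman
kernel, and substitutes one expansion into the other.

The purpose of this article is to prove his theorem without these tools.
One Poisson summation writes the Bergman geodesic exactly in terms of a
sum over a lattice. The nonzero lattice points contribute
$O(k^{-\infty})$. The origin contributes a smooth even function of
$\ep=k^{-1/2}$, and the Taylor series of its logarithm is the required
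expansion.

\section{Background}

\subsection{Geodesics of K\"ahler and Bergman metrics}
Write $h\in\hcal$ locally as $e^{-\varphi}$, and put
$\omega_h=\frac{i}{2\pi}\partial\bar\partial\varphi$. A smooth path in
$\hcal$ is a geodesic \cite{D1,S} if
\begin{equation}\label{geod}
\ddot\varphi=|\partial\dot\varphi|^2
:=\sum_{a,b}\varphi^{a\bar b}\,\dot\varphi_a\,\dot\varphi_{\bar b},
\end{equation}
where $(\varphi^{a\bar b})$ is the inverse of the complex Hessian. Each
$h$ defines an inner product $Hilb_k(h)$ on $\Hk$, with norm
\[
\|\theta\|^2_{h^k}=\int_M|\theta|^2_{h^k}\,\frac{\omega_h^m}{m!}.
\]
Conversely, an inner product with orthonormal basis $(s_j)$ defines the
Bergman metric with weight $\frac1k\log\sum|s_j|^2$. This map is denoted
by $FS_k$. The geometry of $\bcal_k$ is that of the symmetric space
$GL/U$ of inner products.

Let $h_0,h_1\in\hcal$, and let $(\theta_j)$ be a basis of $\Hk$ that is
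orthogonal for both $Hilb_k(h_0)$ and $Hilb_k(h_1)$. The Bergman geodesic
\cite{PS} is the path $e^{-\phi_k(t,\cdot)}h_0$, where
\begin{equation}\label{berg}
\phi_k(t,z)=\frac1k\log\sum_j\frac{|\theta_j(z)|^2_{h_0^k}}{\rho_j(t)},
\qquad
\rho_j(t)=\|\theta_j\|_{h_0^k}^{2(1-t)}\,\|\theta_j\|_{h_1^k}^{2t}.
\end{equation}

\subsection{The invariant metrics $\hcal_0^\Gamma$}\label{inv}
From now on $(M,L)$ is a principally polarized Abelian variety. We use
its classical normal form \cite[Ch.~2, \S6]{GH}:
$M=\C^m/(\Z^m+Z\Z^m)$ with $Z$ symmetric and $\operatorname{Im}Z>0$, and
after a translation of $M$ the sections of $L^k$ are the functions on
$\C^m$ with
\begin{equation}\label{quasi}
\theta(z+l)=\theta(z),\qquad
\theta(z+Zl)=e^{-\pi ik\,l\cdot Zl-2\pi ik\,l\cdot z}\,\theta(z)
\qquad(l\in\Z^m).
\end{equation}
Set
\[
x=\operatorname{Re}z,\quad v=4\pi\operatorname{Im}z,\quad
X=\operatorname{Re}Z,\quad A=4\pi\operatorname{Im}Z,\quad
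Q(\xi)=\tfrac12\,\xi\cdot A\xi .
\]
The torus $\Gamma=\R^m/\Z^m$ acts on $M$ by translating $x$. By
\eqref{quasi}, the space $\hcal_0^\Gamma$ of invariant metrics in $\hcal$
consists of the $h=e^{-\varphi(v)}$ with $\varphi$ smooth and
\begin{equation}\label{phi}
\hess\varphi>0,\qquad
\varphi(v+Al)=\varphi(v)+l\cdot v+Q(l)\qquad(l\in\Z^m).
\end{equation}

The Hessian of $\varphi$ is periodic, hence uniformly positive. The
moment map $\mu=\nabla\varphi$ is therefore a diffeomorphism of $\R^m$,
and $\mu(v+Al)=\mu(v)+l$. Its inverse is $\nabla u$, where
$u(\xi)=\sup_v(\xi\cdot v-\varphi(v))$ is the Legendre transform, and
\begin{equation}\label{leg}
\varphi(v)+u(\mu)=\mu\cdot v .
\end{equation}
Replacing $v$ by $v+Al$ in the supremum gives
$u(\xi+l)=u(\xi)+\xi\cdot Al+Q(l)$. Thus
\begin{equation}\label{u}
\hess u>0,\qquad u-Q\ \text{ is $\Z^m$-periodic}.
\end{equation}
By the same argument in reverse, every smooth $u$ satisfying \eqref{u}
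comes from a unique element of $\hcal_0^\Gamma$.

\section{Main results}

\subsection{The expansion for geodesics}
Any $h_0,h_1\in\hcal_0^\Gamma$ are joined by a unique smooth geodesic
$h_t=e^{-\varphi_t}=e^{-\phi_t}h_0$ in $\hcal_0^\Gamma$
(Proposition~\ref{linear}). Let $\mu_t$ and $u_t$ be its moment map and
Legendre transform.

\begin{theo}[Feng]\label{main}
Let $(M,L)$ be a principally polarized Abelian variety and let
$h_0,h_1\in\hcal_0^\Gamma$. There are smooth functions $a_1,a_2,\dots$ on
$[0,1]\times\R^m/\Z^m$ such that, for all $\nu,r\ge0$,
\[
\phi_k(t,z)=\phi_t(z)+\frac{m\log k}{k}
+\sum_{n=1}^{\nu}\frac{a_n(t,\mu_t)}{k^n}+O(k^{-\nu-1})
\]
in $C^r([0,1]\times M)$ as $k\to\infty$. In particular
$\phi_k\to\phi_t$ in $C^\infty([0,1]\times M)$. The first coefficient is
$a_1=\log R_\infty$, where
\begin{equation}\label{R}
R_\infty(t,\mu)=\left(
\frac{(\det\hess u_0(\mu))^{1-t}\,(\det\hess u_1(\mu))^{t}}
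{\det\hess u_t(\mu)}\right)^{1/2}.
\end{equation}
\end{theo}

Section~\ref{remarks} compares the conventions with those of \cite{F} and
explains a correction contained in \eqref{R}. We deduce the theorem from
the next statement, in which $K$ denotes the compact parameter space
\[
K=[-1,1]\times[0,1]\times\R^m/\Z^m .
\]

\begin{lemma}\label{key}
There is a smooth positive function $F(\ep,t,\mu)$ on $K$, even in $\ep$
and equal to $R_\infty$ at $\ep=0$, such that
\[
e^{k(\phi_k-\phi_t)}=k^m\bigl(F(k^{-1/2},t,\mu_t)+O(k^{-\infty})\bigr)
\]
in every $C^r([0,1]\times M)$.
\end{lemma}

The proof of this lemma has two steps.
\begin{itemize}
\item The terms of all the normalized theta series are, up to explicit
factors, values of a single Schwartz function $G$ that depends smoothly
on $(\ep,t,\mu)\in K$ (Sections~\ref{theta} and~\ref{reg}).
\item Poisson summation replaces the sum in \eqref{berg} by the integral
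$F=\int G^2$ (Section~\ref{poisson}).
\end{itemize}

\subsection{The expansion for harmonic maps}
Let $N$ be a compact connected Riemannian manifold with nonempty smooth
boundary. Write $Pf$ for the harmonic extension of
$f\in C^\infty(\partial N)$.

\begin{theo}[Feng]\label{harm}
A smooth map $\partial N\to\hcal_0^\Gamma$ extends to a smooth harmonic
map $q\mapsto e^{-\varphi_q}$ from $N$ to $\hcal_0^\Gamma$. Its
composition with $FS_k\circ Hilb_k$ extends to a harmonic map
$q\mapsto e^{-\varphi_k(q,\cdot)}$ from $N$ to $\bcal_k$, and
\[
\varphi_k(q,\cdot)\sim\varphi_q+\frac{m\log k}{k}
+\sum_{n\ge1}\frac{a_n(q,\mu_q)}{k^n}
\quad\text{in }C^\infty(N\times M).
\]
The $a_n$ are smooth, and
$a_1=\frac12\bigl(P(\log\det\hess u)(q)-\log\det\hess u_q\bigr)$.
\end{theo}

\subsection{Remarks on conventions and earlier work}\label{remarks}
Formula \eqref{berg} is the formula for $\phi_k$ used in the proof in
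\cite{F}. Our volume form gives the Bergman function the leading term
$k^m$ assumed there. Multiplying all the inner products by a constant
$c_k$ subtracts $k^{-1}\log c_k$ from $\phi_k$, so every other
normalization is covered. For example, $c_k=k^m$ removes the logarithmic
term. Feng's coordinate is $y=A^{-1}v$, so his moment map is $A\mu_t$.
This does not affect the ratio of determinants in \eqref{R}.

In \cite{F}, $R_\infty$ stands for the leading term of the ratio
$\|\theta_j\|^2_{h_t^k}/\rho_j(t)$. Equations \eqref{norm}, \eqref{rho}
and \eqref{gauss} below show that this leading term is \eqref{R}. The
arXiv version of \cite{F} prints the reciprocal, because its stationary
phase computation has $(\det\hess u)^{1/2}$ in place of the factor
$(\det\hess u)^{-1/2}$ in \eqref{gauss}.

The ingredients of our proof have the following sources. The
linearization of geodesics by the Legendre transform is in \cite{S,D1,G}.
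The orthogonality of the theta functions and the integral for their norms
are in \cite{F}. We reprove both facts. The function $D$ of
Section~\ref{theta} is standard in toric geometry. Laplace's method is
applied to it, without microlocal analysis, in \cite{BGU,SD,PoS}; see also
\cite[\S2.3]{D2}. Treating $k^{-1/2}$ as a smooth parameter and using
parity is familiar from \cite[\S4.1]{MM}. The summation in
Section~\ref{poisson} is of the kind that gives Janssen's representation
in time-frequency analysis \cite{J}. For the flat metric, Sun \cite{Su}
obtained an exact lattice sum for the Bergman function, also with the help
of Poisson summation. What we add is the exact formula \eqref{exact} along
the Bergman geodesic between arbitrary invariant metrics, and the
observation that the whole theorem can be read off from it.

\section{Theta functions and their norms}\label{theta}

For $\xi\in k^{-1}\Z^m$ let
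$e_\xi(z)=e^{\pi ik(\xi\cdot Z\xi-2\xi\cdot z)}$. The first condition in
\eqref{quasi} says that a holomorphic section has a Fourier series
$\sum c_\xi e_\xi$. The second says that $c_{\xi+l}=c_\xi$ for
$l\in\Z^m$. Hence $\Hk$ has the basis
\[
\theta_j=\sum_{\xi\in j}e_\xi,
\]
indexed by the cosets $j\in k^{-1}\Z^m/\Z^m$.

Fix $h=e^{-\varphi}\in\hcal_0^\Gamma$ and put
\[
D(\xi,\eta)=u(\xi)-u(\eta)-\nabla u(\eta)\cdot(\xi-\eta).
\]
By \eqref{u}, $D(\xi+l,\eta+l)=D(\xi,\eta)$ for $l\in\Z^m$. Since
$|e_\xi|^2=e^{k(\xi\cdot v-Q(\xi))}$ and $v=\nabla u(\mu)$, identity
\eqref{leg} gives
\begin{equation}\label{point}
|e_\xi|^2e^{-k\varphi}=e^{k(u-Q)(\xi)}\,e^{-kD(\xi,\mu)} .
\end{equation}

\begin{prop}\label{orth}
The $\theta_j$ are orthogonal for $Hilb_k(h)$, and for every $\xi\in j$
\[
\|\theta_j\|^2_{h^k}=e^{k(u-Q)(\xi)}\int_{\R^m}e^{-kD(\xi,\eta)}\,d\eta .
\]
\end{prop}

\begin{proof}
We have
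$\omega_h=\sum\varphi_{v_av_b}\,dx_a\wedge dv_b=\sum dx_a\wedge d\mu_a$.
So the volume form is $dx\,d\mu$, and $(x,\mu)\in[0,1)^m\times[0,1)^m$ is
a fundamental domain for $M$. Distinct $e_\xi$ have distinct frequencies
in $x$, so all cross terms vanish on integrating in $x$. This proves
orthogonality. By \eqref{point} and the periodicity of $u-Q$, it also
gives
\[
\|\theta_j\|^2_{h^k}=e^{k(u-Q)(\xi)}\sum_{l\in\Z^m}
\int_{[0,1)^m}e^{-kD(\xi+l,\mu)}\,d\mu .
\]
Now use $D(\xi+l,\mu)=D(\xi,\mu-l)$.
\end{proof}

\section{Regularity in $k^{-1/2}$}\label{reg}

\subsection{Invariant geodesics}

\begin{prop}\label{linear}
The unique smooth geodesic in $\hcal_0^\Gamma$ from $h_0$ to $h_1$ is
given by $u_t=(1-t)u_0+tu_1$.
\end{prop}

\begin{proof}
These $u_t$ satisfy \eqref{u}, so they define a path in
$\hcal_0^\Gamma$, which is smooth by the inverse function theorem. Along
any smooth path, \eqref{leg} gives
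$\dot\varphi_t(v)=-\dot u_t(\nabla\varphi_t(v))$. Differentiating in $v$
and in $t$, we get $\nabla\dot\varphi=-\hess\varphi\,\nabla\dot u$ and
$\ddot\varphi=-\ddot u-\nabla\dot u\cdot\nabla\dot\varphi$. Therefore
\begin{equation}\label{lin}
\ddot\varphi-|\partial\dot\varphi|^2
=\ddot\varphi-\nabla\dot\varphi\cdot(\hess\varphi)^{-1}\nabla\dot\varphi
=-\ddot u ,
\end{equation}
and \eqref{geod} is equivalent to $\ddot u=0$.
\end{proof}

\subsection{The regularity lemma}
Let $D_t$ be the function $D$ of $h_t$. For $(\ep,t,\mu)\in K$ and
$s\in\R^m$ put
\[
E_t(\ep,\mu,s)=\int_0^1(1-\tau)\;s\cdot\hess u_t(\mu+\tau\ep s)\,s\;d\tau .
\]
By Taylor's formula this equals $\ep^{-2}D_t(\mu+\ep s,\mu)$ when
$\ep\ne0$, and it is smooth across $\ep=0$. Define
\begin{gather*}
J_t(\ep,\xi)=\int_{\R^m}e^{-E_t(\ep,\xi-\ep s,s)}\,ds,
\qquad w_t=J_0^{1-t}J_1^{t},\\
G(s)=\left(\frac{e^{-E_t(\ep,\mu,s)}}{w_t(\ep,\mu+\ep s)}\right)^{1/2},
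\qquad F(\ep,t,\mu)=\int_{\R^m}G(s)^2\,ds .
\end{gather*}
We suppress the dependence of $G$ on $(\ep,t,\mu)$.

Call a smooth function on $K\times\R^d$ \emph{Schwartz} if each of its
derivatives, in all the variables, decays faster than every power of the
$\R^d$ variable, uniformly on $K$. As usual, the integral of such a
function over $\R^d$ is smooth on $K$, and its Fourier transform in any of
the $\R^d$ variables is again Schwartz.

\begin{lemma}\label{regular}
The function $G$ is Schwartz. The function $F$ is smooth and positive on
$K$, even in $\ep$, and $F(0,t,\mu)=R_\infty(t,\mu)$.
\end{lemma}

\begin{proof}
The matrix $\hess u_t$ is smooth, positive and periodic. So
$E_t\ge c|s|^2$ for some $c>0$, and every derivative of $E_t$ is bounded
by a polynomial in $|s|$, uniformly on $K$. The same holds for
$E_t(\ep,\xi-\ep s,s)$. Hence $e^{-E_t/2}$ and the integrand of $J_t$ are
Schwartz. It follows that $J_t$ and $w_t^{-1/2}$ are smooth positive
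functions on the compact space $K$. The derivatives of
$w_t(\ep,\mu+\ep s)^{-1/2}$ then grow at most polynomially in $s$. Thus
$G$ is Schwartz, and $F$ is smooth and positive.

The substitution $(\ep,s)\mapsto(-\ep,-s)$ preserves $\ep s$ and $E_t$.
So $J_t$ and $w_t$ are even in $\ep$, and then so is $F$. Finally,
$E_t(0,\mu,s)=\frac12s\cdot\hess u_t(\mu)s$, which gives
\begin{equation}\label{gauss}
J_t(0,\mu)=(2\pi)^{m/2}\bigl(\det\hess u_t(\mu)\bigr)^{-1/2}
\end{equation}
and $F(0,t,\mu)=J_t(0,\mu)/w_t(0,\mu)=R_\infty(t,\mu)$.
\end{proof}

\section{Poisson summation}\label{poisson}

Put
\[
W(\alpha,\beta)=\int_{\R^m}G(s+\alpha)\,G(s)\,e^{2\pi i\beta\cdot s}\,ds ,
\qquad\text{so that}\quad W(0,0)=F .
\]
The product $G(s+\alpha)G(s)$ is Schwartz in $(\alpha,s)$, and $W$ is its
Fourier transform in $s$. Hence $W$ is Schwartz on $K\times\R^{2m}$.

\begin{prop}\label{formula}
With $\ep=k^{-1/2}$ and $\mu=\mu_t(v)$,
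\begin{equation}\label{exact}
e^{k(\phi_k-\phi_t)}=k^m\sum_{l,p\in\Z^m}e^{\pi ik\chi_{l,p}}\;
W\bigl(\sqrt k\,l,\ \sqrt k\,(Xl-p)\bigr),
\end{equation}
where $\chi_{l,p}=l\cdot Xl-2l\cdot x+2(Xl-p)\cdot\mu$.
\end{prop}

\begin{proof}
Substituting $\eta=\xi-\ep s$ in Proposition~\ref{orth} gives
\begin{equation}\label{norm}
\|\theta_j\|^2_{h_t^k}=\ep^m\,e^{k(u_t-Q)(\xi)}\,J_t(\ep,\xi)
\qquad(\xi\in j).
\end{equation}
We use this at $t=0$ and $t=1$. Since $u_t$ is affine in $t$,
\begin{equation}\label{rho}
\rho_j(t)=\ep^m\,e^{k(u_t-Q)(\xi)}\,w_t(\ep,\xi)\qquad(\xi\in j).
\end{equation}
Divide \eqref{point} by \eqref{rho}, take the square root and restore the
argument of $e_\xi$. With $s_\xi=\sqrt k\,(\xi-\mu)$ we obtain
\[
\frac{e_\xi\,e^{-k\varphi_t/2}}{\sqrt{\rho_j(t)}}
=\ep^{-m/2}\,e^{\pi ik(\xi\cdot X\xi-2\xi\cdot x)}\,G(s_\xi)
\qquad(\xi\in j).
\]
By \eqref{berg},
$e^{k(\phi_k-\phi_t)}=\sum_j|\theta_j|^2e^{-k\varphi_t}/\rho_j(t)$.
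Expanding
$|\theta_j|^2=\sum_{l\in\Z^m}\sum_{\xi\in j}e_{\xi+l}\,\overline{e_\xi}$
turns this into the absolutely convergent sum
\[
\ep^{-m}\sum_{l\in\Z^m}e^{\pi ik(l\cdot Xl-2l\cdot x)}
\sum_{\xi\in k^{-1}\Z^m}e^{2\pi ik\,\xi\cdot Xl}\,
G(s_\xi+\sqrt k\,l)\,G(s_\xi).
\]
Apply to the inner sum Poisson's formula for a Schwartz function $f$,
\[
\sum_{\xi\in k^{-1}\Z^m}f(\xi)
=k^m\sum_{p\in\Z^m}\int_{\R^m}f(\xi)\,e^{-2\pi ik\,p\cdot\xi}\,d\xi .
\]
The substitution $\xi=\mu+\ep s$, $d\xi=\ep^m ds$ now gives \eqref{exact}.
\end{proof}

\section{Smooth convergence and the complete expansion}\label{conv}

\begin{proof}[Proof of Lemma~\ref{key}]
The term $l=p=0$ of the sum in \eqref{exact} is $F$, which has the
required properties by Lemma~\ref{regular}. In the other terms,
$\lambda=(l,Xl-p)$ runs over the nonzero points of a fixed lattice in
$\R^{2m}$, and $|\lambda|\ge1$. Regard $(t,x,\mu)$ as independent
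variables. A derivative falling on $e^{\pi ik\chi_{l,p}}$ produces a
constant factor of size at most $2\pi k|\lambda|$, and $W$ is Schwartz.
So for every $n>r+2m$, the $C^r$ norm of the sum of these terms is at most
\[
C_{r,n}\sum_{\lambda\ne0}(k|\lambda|)^r\,(\sqrt k\,|\lambda|)^{-n}
=O(k^{r-n/2}).
\]
The map $(t,z)\mapsto(t,x,\mu_t(v))$ is smooth and independent of $k$,
and a compact set of $z$ covers $M$. The same bound therefore holds in
$C^r([0,1]\times M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $F$ is smooth and has a positive minimum on $K$, Lemma~\ref{key}
gives
\[
\phi_k-\phi_t=\frac{m\log k}{k}+\frac1k\log F(k^{-1/2},t,\mu_t)
+O(k^{-\infty})
\]
in every $C^r([0,1]\times M)$. The function $\log F$ is smooth on $K$ and
even in $\ep$. By Taylor's formula,
\[
\log F=\sum_{n=0}^{\nu-1}a_{n+1}(t,\mu)\,\ep^{2n}+\ep^{2\nu}S_\nu,
\qquad
a_{n+1}=\frac{1}{(2n)!}\,\partial_\ep^{2n}\log F\Big|_{\ep=0},
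\]
with $S_\nu$ smooth on $K$. Setting $\ep=k^{-1/2}$ gives the expansion,
and $a_1=\log F|_{\ep=0}=\log R_\infty$.
\end{proof}

\section{Harmonic maps}

\begin{proof}[Proof of Theorem~\ref{harm}]
The operator $P$ is linear and preserves constants. It preserves
inequalities by the maximum principle. It is continuous from
$C^\infty(\partial N)$ to $C^\infty(N)$ by elliptic regularity, so it
preserves smooth dependence on parameters.

Extend the Legendre transforms of the boundary data by
$u_q(\xi)=P(u(\xi))(q)$. Each $u_q$ satisfies \eqref{u}, so we obtain a
smooth map $N\to\hcal_0^\Gamma$. Its tension field at an interior point
$q$ is the sum of the left sides of \eqref{lin} along geodesics of $N$
leaving $q$ in the directions of an orthonormal basis. This sum is
$-\Delta_Nu=0$, so the map is harmonic.

The inner products for which the $\theta_j$ are orthogonal form a flat
totally geodesic submanifold of $GL/U$, with Euclidean coordinates
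$\log\|\theta_j\|^2$. It contains the boundary values by
Proposition~\ref{orth}. Hence the squared norms
\[
\rho_j(q)=\exp P\bigl(\log\|\theta_j\|^2_{h^k}\bigr)(q)
\]
define a harmonic extension, with weight
$\varphi_k=\frac1k\log\sum_j|\theta_j|^2/\rho_j(q)$.

Applying $P$ to the logarithm of \eqref{norm} shows that \eqref{rho}
holds with $q$ in place of $t$ and $w_q=\exp P(\log J)(q)$. This $w_q$ is
smooth, positive, periodic in $\xi$ and even in $\ep$. Apart from the
value of $F$ at $\ep=0$, these are the only facts about $\rho_j$ and $w$
used in Lemma~\ref{regular}, Proposition~\ref{formula} and
Section~\ref{conv}. Those proofs therefore apply with $N$ in place of
$[0,1]$. They give the expansion with
$a_1=\log\bigl(J_q(0,\mu)/w_q(0,\mu)\bigr)$, which is the stated
expression by \eqref{gauss}.
\end{proof}

\end{document}
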